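\documentclass[oneside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\injrad}{\operatorname{injrad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Minimal geodesics to a nearest cut point]{On the minimal geodesics to a locally nearest cut point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klingenberg's lemma and its refinements give no information about a nearest cut point of $p$ that is conjugate to $p$ along every minimal geodesic. We remove this exception. For any point $q$ and any local minimum point $x_0\ne q$ of $d(p,\cdot)+d(\cdot,q)$ in the cut locus of $p$, we prove that the minimal geodesics from $p$ to $x_0$ form a convex cell, a convex cell plus one isolated point, or a round sphere, and that every such configuration occurs. One of these geodesics continues minimally from $x_0$ to $q$ exactly in the last two cases. In particular, two minimal geodesics to a locally nearest cut point force a geodesic loop if the metric is real analytic, but not if it is only smooth. The classification extends to submanifolds of Finsler manifolds.
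\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $n\ge2$ with distance $d$, and geodesics have unit speed. We write $C_p$ for the cut locus of $p\in M$. Given $x_0\in C_p$, put $\ell=d(p,x_0)$, let $S$ be the unit sphere of $T_{x_0}M$, and let
$$V=\{v\in S\mid \exp_{x_0}(-\ell v)=p\}$$
be the set of terminal velocities of the minimal geodesics from $p$ to $x_0$. We call $V$ the {\it link} of $x_0$. For $v\in V$, let $\alpha_v$ be the corresponding geodesic, and let $m(v)\ge0$ be the multiplicity of $x_0$ as a conjugate point of $p$ along $\alpha_v$. The following fact underlies most estimates of the injectivity radius.

\begin{lemma}[Klingenberg \cite{Kl}]
Suppose that $x_0\in C_p$ is a nearest cut point of $p$ and that $m(v)=0$ for all $v\in V$. Then $V$ consists of two opposite vectors, so $x_0$ is the midpoint of a geodesic loop at $p$.
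\end{lemma}

Innami, Shiohama and Soga \cite{ISS} found a two-point version, which concerns the minima of
$$F_{p;q}:C_p\to\R,\qquad F_{p;q}(x)=d(p,x)+d(x,q).$$
Xu then showed that a local minimum and a single non-conjugate geodesic are enough.

\begin{theorem}[Xu \cite{Xu}]\label{thm:xu}
Let $q\notin C_p$, and let $x_0$ be a local minimum point of $F_{p;q}$. If $m(v)=0$ for some $v\in V$, then one or two geodesics of length $F_{p;q}(x_0)$ run from $p$ to $q$ and pass through $x_0$ at time $\ell$.
\end{theorem}

Bhowmick and Prasad \cite{BP} extended the one-point statement to submanifolds of reversible Finsler manifolds. All these results leave aside the case where every minimal geodesic is conjugate. In this paper we determine all possible links, with no assumption on conjugate points.

For $w\in S$, the stereographic projection from $w$ is
$$\Pi_w:S\setminus\{w\}\to H_w=\{a\mid\ip aw=-1\},\qquad \Pi_w(v)=\frac{v-w}{1-\ip vw}.$$
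A {\it $w$-cell} is a set $\Pi_w^{-1}(A)$ with $A\subset H_w$ nonempty, compact and convex; it may be a single point. A {\it round $k$-sphere} is the intersection of $S$ with an affine $(k+1)$-plane that meets the open unit ball.

\begin{thma}[Two-point classification]
Let $p,q\in M$, and let $x_0\neq q$ be a local minimum point of $F_{p;q}$ in $C_p$. Let $\gamma$ be any minimal geodesic from $x_0$ to $q$, and $w=\gamma'(0)$. Then exactly one of the following holds.
\begin{enumerate}
\item[(A.1)] $V$ is a $w$-cell, and $m(v)>0$ for all $v\in V$.
\item[(A.2)] $V$ is the union of $\{w\}$ and a $w$-cell, and $m(w)=0$.
\item[(A.3)] $V$ is a round $k$-sphere through $w$ with $1\le k\le n-1$, and $m(v)=k$ for all $v\in V$.
\end{enumerate}
In cases {\rm(A.2)} and {\rm(A.3)}, $\alpha_w\cup\gamma$ is a geodesic from $p$ to $q$, and no interior point of it other than $x_0$ is conjugate to $p$ along it.
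\end{thma}

This contains Theorem~\ref{thm:xu}. Indeed, a non-conjugate minimal geodesic forces (A.2) for every $\gamma$, and then $w$ is one of the at most two isolated points of $V$.

\begin{thmb}[One-point classification]
Let $x_0$ be a local minimum point of $d(p,\cdot)$ in $C_p$. Then exactly one of the following holds.
\begin{enumerate}
\item[(B.1)] $V$ is a compact convex subset of an open hemisphere, and $m(v)>0$ for all $v\in V$.
\item[(B.2)] $V$ is a great $k$-sphere with $0\le k\le n-1$, and $m(v)=k$ for all $v\in V$. Each $\alpha_v$ is the first half of a geodesic loop at $p$, along which no interior point other than $x_0$ is conjugate to $p$.
\end{enumerate}
If {\rm(B.2)} holds and $p$ is also a local minimum point of $d(x_0,\cdot)$ in $C_{x_0}$, then one of these loops is a closed geodesic.
\end{thmb}

Neither list can be shortened.

\begin{thmc}[Realization]
Every pair $(V,w)$ in $S^{n-1}$ of the shape described in {\rm(A.1)}, {\rm(A.2)} or {\rm(A.3)} occurs, up to a linear isometry, at a global minimum point of $F_{p;q}$ in some complete smooth $n$-manifold, with $q\notin C_p$. Every set $V$ of the shape described in {\rm(B.1)} or {\rm(B.2)} occurs as the link of a nearest cut point.
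\end{thmc}

Two special cases of Theorem~B have close precedents. If $M$ is compact and $d(p,\cdot)$ is constant on all of $C_p$, then the links are great spheres by work of Omori \cite{Om} and Nakagawa--Shiohama \cite{NS}; see \cite[Chapter 5]{Be}. Theorem~B shows that this is a local phenomenon: a locally nearest cut point has a great sphere as its link as soon as it is a critical point of $d(p,\cdot)$, that is, as soon as $V$ lies in no open hemisphere. The convexity of $V$ has a Euclidean counterpart in \cite[Section 3]{AK}, where it is shown that a compact submanifold contains the circular arc between two non-antipodal points at which its reach is attained.

Theorem~A replaces the sufficient condition of Theorem~\ref{thm:xu} by a necessary and sufficient one.

\begin{theorem}\label{thm:criterion}
Let $x_0\ne q$ be a local minimum point of $F_{p;q}$. The following are equivalent:
\begin{enumerate}
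\item[(i)] some minimal geodesic from $x_0$ to $q$ continues a minimal geodesic from $p$ to $x_0$;
\item[(ii)] every minimal geodesic from $x_0$ to $q$ does so;
\item[(iii)] $V$ is not contractible.
\end{enumerate}
If the metric is real analytic, then $V$ is a point or a round sphere of dimension $k\ge0$. In that case {\rm(i)--(iii)} hold if and only if there is more than one minimal geodesic from $p$ to $x_0$.
\end{theorem}

By Theorem~C, the last assertion is false for smooth metrics. Next we consider the injectivity radius of the whole manifold.

\begin{theorem}\label{thm:inj}
Let $x_0\in C_p$ and $d(p,x_0)=\injrad(M)$. Then any two minimal geodesics from $p$ to $x_0$ make the same angle at $p$ as at $x_0$. In case {\rm(B.2)}, each of them is half of a closed geodesic. Consequently, if $M$ is closed and real analytic, then either it has a closed geodesic of length $2\injrad(M)$, or every point and its cut point at distance $\injrad(M)$ are joined by a unique minimal geodesic.
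\end{theorem}

Analyticity is needed here too; see Example~\ref{ex:lune}. We do not determine which convex sets occur as links at distance $\injrad(M)$. Finally, the classification holds in the setting of \cite{BP}, and Theorem~A does not even require reversibility.

\begin{theorem}\label{thm:finsler}
Let $M$ be a forward and backward complete Finsler manifold, and let $P\subset M$ be a closed submanifold with cut locus $C_P$. Then Theorem~A holds for local minimum points $x_0\ne q$ of $d(P,\cdot)+d(\cdot,q)$ in $C_P$, with focal points in place of conjugate points. Here $S$ is the unit sphere of $T^*_{x_0}M$, velocities are replaced by their Legendre transforms, $\Pi_w$ is the central projection from $w$ to a hyperplane parallel to $T_wS$, and round spheres are affine sections of $S$. If $M$ is reversible, the alternative {\rm(B.1)--(B.2)} holds for local minimum points of $d(P,\cdot)$ in $C_P$, with loops that start and end on $P$.
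\end{theorem}

Let us describe the method. The proofs in \cite{ISS,Xu} lift curves through $\exp_p$, which requires a regular point. We instead write the distance function near $x_0$ as the minimum of a family of smooth functions indexed by $S$. By an argument of Albano and Cannarsa \cite{AC}, the cut locus leaves $x_0$ in every direction that supports the convex hull of $V$ at more than one point. Since $F_{p;q}$ cannot decrease in such a direction, the first variation makes $\Pi_w(V\setminus\{w\})$ convex, much as in Motzkin's theorem on sets with unique nearest points. When $w\in V$, the second variation makes this convex set invariant under translation by the null space of the index form, and so it is either compact or an affine subspace.

Section~2 proves the classification and its consequences, and Section~3 contains the examples.

\section{Proof of the classification theorems}

Let $p,q,x_0,\gamma,w$ be as in Theorem~A. As in \cite{Xu}, we first move $q$ along $\gamma$. Fix $0<s<d(x_0,q)$ and put $q'=\gamma(s)$. We have $d(x,q')\ge d(x,q)-d(q',q)$ with equality at $x_0$, so $x_0$ is a local minimum point of $F_{p;q'}$. Moreover $d(\cdot,q')$ is smooth near $x_0$.

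Use $\exp_{x_0}$ to identify a small ball $O$ around $x_0$ with a ball around $0$ in $T_{x_0}M=\R^n$. Fix $0<r<\min\{\ell,\injrad(x_0)\}$ and put $z(v)=\exp_{x_0}(-rv)$. For $x\in O$ and $v\in S$ define
\begin{align*}
F(x)&=d(p,x)+d(x,q')-\ell-s,\\
G(v,x)&=d(p,z(v))+d(z(v),x)+d(x,q')-\ell-s.
\end{align*}

\begin{lemma}\label{lem:model}
If $O$ is small enough, the following hold.
\begin{enumerate}
\item[(i)] $F(x)=\min_{v\in S}G(v,x)$, and
$$G(v,x)=h(v)+\ip{v-w}x+R(v,x).$$
Here $h\ge0$ is continuous, $h^{-1}(0)=V$, $h$ is smooth near $V$, and $R$ is smooth with $|R|\le C|x|^2$ and $|\nabla_xR|\le C|x|$.
\item[(ii)] $F$ is differentiable wherever it is negative.
\item[(iii)] For $v\in V$, the kernel $N_v\subset T_vS$ of $\Hess_v h$ has dimension $m(v)$. If $V=\{v\}$, then $m(v)>0$.
\item[(iv)] Suppose $w\in V$. For small $t\ge0$, $(w,tw)$ is a critical point of $G$ with value $0$, while $F(tw)<0$ for $t>0$. The index of the Hessian of $G$ at $(w,0)$ is at least the number of interior points of $\alpha_w\cup\gamma|_{[0,s]}$ conjugate to $p$, counted with multiplicity.
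\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every path from $p$ to $x$ crosses the distance sphere $z(S)$, so $F=\min_vG$. The function $h(v)=G(v,0)=d(p,z(v))+r-\ell$ is nonnegative and vanishes exactly on $V$. For $v\in V$, the point $z(v)$ is interior to $\alpha_v$, so $d(p,\cdot)$ is smooth near it. The function $G-h$ is smooth and vanishes at $x=0$, where its $x$-gradient is $v-w$ by the first variation formula.

(ii) If $F(x)<0$, then $x\notin C_p$ by local minimality.

(iii) By the second variation formula, $\Hess_vh$ is the index form of $\alpha_v$ on normal broken Jacobi fields that vanish at the ends and break at $z(v)$. Both pieces are free of conjugate points, so this restriction has the same nullity and index as the full index form \cite[\S15]{Mi}. The second assertion is the standard characterization of cut points.

(iv) The broken geodesic through $z(w)$ and $\gamma(t)$ is the unbroken geodesic $c=\alpha_w\cup\gamma|_{[0,s]}$, so $(w,tw)$ is critical with value $0$. As $c$ does not minimize beyond $x_0$, we have $F(tw)<0$ for $t>0$. On $T_wS\times w^\perp$, the Hessian of $G$ is the index form of $c$ on normal broken Jacobi fields with breaks at $z(w)$ and $x_0$. The three pieces are free of conjugate points, and the Morse index theorem gives the last assertion.
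\end{proof}

The proof of Theorem~A will use only Lemma~\ref{lem:model} and the fact that $S$ is a smooth hypersurface bounding a strictly convex body, with $|w|=1$ and $T_wS=w^\perp$.

Let $K$ be the convex hull of $V$. By strict convexity, $K\cap S=V$. We call $v$ a {\it minimizer at $x$} if $G(v,x)=F(x)$. Minimizers at $x$ approach $V$ as $x\to0$. Hence, for $\eta\in K$ and $\theta\in\R^n$,
\begin{align}
F(x)&\le\ip{\eta-w}x+C|x|^2,\label{eq:upper}\\
F(\eps\theta)&\ge\eps\min_{v\in V}\ip{v-w}\theta-o(\eps)\qquad(\eps\downarrow0).\label{eq:lower}
\end{align}
If $F$ is differentiable at $x$ and $v$ is a minimizer at $x$, then $G(v,\cdot)$ touches $F$ from above at $x$, so
\begin{equation}\label{eq:grad}
\nabla F(x)=\nabla_xG(v,x)=v-w+O(|x|).
\end{equation}

The next lemma adapts the propagation argument of \cite{AC}.

\begin{lemma}\label{lem:prop}
Let $\theta\in\R^n$, and suppose that $\ip\cdot\theta$ attains its minimum over $K$ at a point $\eta\notin S$. Then there are points $x_\eps=\eps\theta+o(\eps)$, $\eps\downarrow0$, with $F(x_\eps)\ge0$. In particular $\ip{\eta-w}\theta\ge0$.
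\end{lemma}

\begin{proof}
Let $x_\eps$ maximize
$$F(x)-\ip{\eta-w}x-\frac{|x-\eps\theta|^2}{2\eps}$$
on the ball $|x-\eps\theta|\le\eps$. By \eqref{eq:lower}, the value at the center is at least $-o(\eps)$. By \eqref{eq:upper}, the value at $x$ is at most $O(\eps^2)-|x-\eps\theta|^2/2\eps$. Thus $x_\eps=\eps\theta+o(\eps)$, and $x_\eps$ is an interior maximum point.

If $F$ were differentiable at $x_\eps$ for arbitrarily small $\eps$, then $\nabla F(x_\eps)=\eta-w+o(1)$, and \eqref{eq:grad} would give $\eta\in S$. So $F(x_\eps)\ge0$ by Lemma~\ref{lem:model}(ii). The last assertion follows from \eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:convex}
The closed set $A=\Pi_w(V\setminus\{w\})\subset H_w$ is convex.
\end{lemma}

\begin{proof}
Let $v_1\ne v_2$ lie in $V\setminus\{w\}$, and let $\xi$ be a point of the open segment between them. Let $\eta_0$ be the last point of $K$ on the ray from $w$ through $\xi$. It suffices to prove $\eta_0\in S$, because then $\eta_0\in V$, and as $\xi$ varies $\Pi_w(\eta_0)$ runs through the open segment between $\Pi_w(v_1)$ and $\Pi_w(v_2)$.

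Suppose $\eta_0\notin S$. For $t>0$ put $\zeta=\eta_0+t(\eta_0-w)\notin K$. Let $\eta$ be the point of $K$ nearest to $\zeta$, and let $\theta=\eta-\zeta\ne0$. For small $t$ we have $\eta\notin S$, and $\ip\cdot\theta$ attains its minimum over $K$ at $\eta$. So $\ip{\eta_0-\eta}\theta\ge0$, and Lemma~\ref{lem:prop} gives $\ip{\eta-w}\theta\ge0$. Therefore
$$-|\theta|^2=\ip{\zeta-\eta}\theta=(1+t)\ip{\eta_0-\eta}\theta+t\ip{\eta-w}\theta\ge0,$$
a contradiction.
\end{proof}

In the next three lemmas we assume $w\in V$, and we write $N=N_w\subset w^\perp$ and $k=\dim N=m(w)$. The Hessian of $G$ at $(w,0)$ is the quadratic form
$$Q(\xi,x)=\Hess_wh(\xi,\xi)+2\ip\xi x+D_x^2R(w,0)(x,x)$$
on $w^\perp\times\R^n$. By Lemma~\ref{lem:model}(iv), $(0,w)$ lies in its kernel.

\begin{lemma}\label{lem:notalone}
$V\ne\{w\}$.
\end{lemma}

\begin{proof}
Suppose $V=\{w\}$, so that $N\ne0$. Consider the functions $\Psi_t(v,y)=G(v,tw+y)$ for $v\in S$ and small $y\in N$. For small $t\ge0$, the point $(w,0)$ is critical for $\Psi_t$ with value $0$.

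It is a nondegenerate critical point of $\Psi_0$. Indeed, let $(\xi,y)$ be in the kernel of $Q|_{w^\perp\times N}$. Pairing with $(y,0)$ gives $y=0$, pairing with $w^\perp\times0$ then gives $\xi\in N$, and pairing with $(0,\xi)$ gives $\xi=0$. By the inverse function theorem, $(w,0)$ has a neighborhood in which it is the only critical point of $\Psi_t$, for all small $t\ge0$.

Let $\sigma$ be a smooth map from a neighborhood of $0$ in $N$ to $S$ with $\sigma(0)=w$ and $d\sigma_0(y)=-\Lambda y$. The function $g_t(y)=\Psi_t(\sigma(y),y)$ vanishes at $y=0$ together with its differential. The Hessian of $g_0$ at $0$ is $-2\Lambda|y|^2+D_x^2R(w,0)(y,y)$, which is negative definite for large $\Lambda$. So there is $\delta>0$ such that
$$F(tw+y)\le g_t(y)<0\qquad\text{for } 0\le t\le\delta,\ y\in N,\ 0<|y|\le\delta.$$
For $t>0$ we also have $F(tw)<0$. Thus, for $0<t\le\delta$, $F$ is differentiable at every point of the disc $\{tw+y\mid y\in N,\ |y|\le\delta\}$.

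Let $tw+y_t$ maximize $F$ on this disc, and let $v_t$ be a minimizer there. For $t=0$ the only maximum point is $0$, so $(v_t,y_t)\to(w,0)$ as $t\downarrow0$. By \eqref{eq:grad}, $(v_t,y_t)$ is a critical point of $\Psi_t$ for small $t>0$, and hence it equals $(w,0)$. This gives $F(tw)=\Psi_t(w,0)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:affine}
If $k=0$, then $A$ is compact. If $k\ge1$, then $A$ is a translate of $N$. In both cases $Q$ has index at most $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:notalone}, $A\ne\emptyset$. Let $x\in\R^n$ be any vector such that $\ip\cdot x$ attains a minimum $\mu$ over $A$. We claim that
\begin{equation}\label{eq:second}
Q(\xi,x)\ge0\quad\text{for all }\xi\in w^\perp,\qquad\text{and}\qquad x\perp N.
\end{equation}
Put $\theta=x+\mu w$. Then $\ip\cdot\theta$ has minimum $0$ on $A$. So $\ip{v-w}\theta\ge0$ on $V$, with equality at $w$ and at some other point of $V$. Apply Lemma~\ref{lem:prop}, with $\eta$ the midpoint of these two points. If $v(\eps)$ is a curve in $S$ with $v(0)=w$ and $v'(0)=\xi$, we get
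$$0\le F(x_\eps)\le G(v(\eps),x_\eps)=\tfrac12\eps^2Q(\xi,\theta)+o(\eps^2).$$
Since $Q(\xi,\theta)=Q(\xi,x)$, the inequality in \eqref{eq:second} follows. On $N$ the function $Q(\cdot,x)$ is affine with linear part $2\ip\cdot x$, so $x\perp N$.

The closed convex set $A$ is the intersection of $H_w$ with its supporting half-spaces. By \eqref{eq:second} these are invariant under translation by $N$, so $A+N=A$.

If $k=0$, then $w$ is a nondegenerate minimum of $h$. It is therefore isolated in $V$, and $A$ is compact.

If $k\ge1$, let $j=\dim A$. The relative interior of $A$ is unbounded, so it contains points $a_i$ with $v_i=\Pi_w^{-1}(a_i)\to w$. The function $h\ge0$ vanishes on a $j$-dimensional submanifold through $v_i$, whence $\dim N_{v_i}\ge j$. Nullity is upper semicontinuous, so $k\ge j$. Together with $A+N=A$, this shows that $A$ is a translate of $N$.

In either case, $\ip\cdot x$ attains a minimum over $A$ for every $x\perp N$. By \eqref{eq:second}, $Q\ge0$ on $w^\perp\times N^\perp$, a subspace of codimension $k$.
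\end{proof}

Suppose $k\ge1$, and write $A=a+N$. Then $V=S\cap E$, where $E=w+E_0$ and $E_0=\R a+N$. So $V$ is a round $k$-sphere, and $K$ is a convex body in $E$ with relative boundary $V$.

\begin{lemma}\label{lem:bott}
If $k\ge1$, then $m(v)=k$ for all $v\in V$.
\end{lemma}

\begin{proof}
We always have $N_v\supset T_vV=E_0\cap T_vS$. The set $D=\{v\in V\mid m(v)>k\}$ is compact and does not contain $w$. Suppose that $v_0\in D$. Choose $\xi\in N_{v_0}\setminus E_0$, and $\theta\perp E_0$ with $\ip\xi\theta=-1$.

The convex hull of $D\cup\{w\}$ is a proper closed subset of $K$, since it misses the points of $V\setminus\{w\}$ near $w$. So there are a relative interior point $\eta$ of $K$ and a vector $y^*\in E_0$ such that
\begin{equation}\label{eq:sep}
\ip{v-\eta}{y^*}\ge1\qquad\text{for all }v\in D\cup\{w\}.
\end{equation}
Let $y_\eps$ maximize $\Phi(y)=F(\eps\theta+y)-\ip{\eta-w}y$ over $y\in E_0$, $|y|\le\eps$, and put $x_\eps=\eps\theta+y_\eps$. Note that $\ip{v-w}\theta=0$ on $V$. Since $\eta$ is a relative interior point, \eqref{eq:upper} gives
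$$\Phi(y)\le\min_{v\in V}\ip{v-\eta}y+O(\eps^2)\le-c|y|+O(\eps^2)$$
for some $c>0$, whereas $\Phi(0)\ge-o(\eps)$ by \eqref{eq:lower}. Thus $y_\eps=o(\eps)$, and it is an interior maximum point.

If $F$ were differentiable at $x_\eps$ for arbitrarily small $\eps$, then by \eqref{eq:grad} the $E_0$-component of $v-\eta$ would tend to $0$ for minimizers $v$ at $x_\eps$. This is impossible, because they approach $V\subset E$ and $\eta\notin V$. Hence $F(x_\eps)\ge0$.

We first locate $y_\eps$. From $G(v,x_\eps)\ge0$ we get
\begin{equation}\label{eq:almost}
\ip{v-w}{y_\eps}\ge-O(\eps^2)\qquad\text{for all }v\in V.
\end{equation}
Let $v(\cdot)$ be a curve in $S$ with $v(0)=v_0$ and $v'(0)=\xi$. For each fixed $\Lambda>0$ we have $h(v(\Lambda\eps))=o(\eps^2)$, so
$$0\le G(v(\Lambda\eps),x_\eps)\le\ip{v_0-w}{y_\eps}+(C|\theta|^2-\Lambda)\eps^2+o(\eps^2).$$
As $\Lambda$ is arbitrary, $|y_\eps|/\eps^2\to\infty$. Pass to a subsequence with $y_\eps/|y_\eps|\to y_0\in E_0$. By \eqref{eq:almost}, $\ip{v-w}{y_0}\ge0$ on $V$. By strict convexity, the inequality is strict on $V\setminus\{w\}$.

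Next we locate a minimizer at $x_\eps$. For small $t>0$, let $v^t$ be a minimizer at $x_\eps+ty^*$. By the maximality of $y_\eps$,
\begin{align*}
t\ip{\eta-w}{y^*}&\ge F(x_\eps+ty^*)-F(x_\eps)\\
&\ge G(v^t,x_\eps+ty^*)-G(v^t,x_\eps)\ge t\bigl(\ip{v^t-w}{y^*}-O(\eps)\bigr).
\end{align*}
Letting $t\downarrow0$, we obtain a minimizer $v_\eps$ at $x_\eps$ with $\ip{v_\eps-\eta}{y^*}\le O(\eps)$. Along a further subsequence $v_\eps\to\bar v\in V$, and $\bar v\notin D\cup\{w\}$ by \eqref{eq:sep}.

Since $N_{\bar v}=T_{\bar v}V$, we have $h\ge c'\dist(\cdot,V)^2$ near $\bar v$ for some $c'>0$. Also $|\ip{v-w}\theta|\le|\theta|\dist(v,V)$. So $h(v_\eps)+\eps\ip{v_\eps-w}\theta\ge-O(\eps^2)$, and
$$F(x_\eps)=G(v_\eps,x_\eps)\ge|y_\eps|\bigl(\ip{\bar v-w}{y_0}+o(1)\bigr)-O(\eps^2).$$
It follows that $F(x_\eps)/\eps^2\to\infty$. This contradicts $F(x_\eps)\le G(w,x_\eps)=O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
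If $w\notin V$, then $A$ is nonempty, compact and, by Lemma~\ref{lem:convex}, convex. Either $V$ is a single point, or it has no isolated point and every zero of $h$ is degenerate. In both cases $m>0$ on $V$ by Lemma~\ref{lem:model}(iii). This is (A.1).

If $w\in V$, then Lemmas~\ref{lem:convex}--\ref{lem:bott} give (A.2) when $k=0$ and (A.3) when $k\ge1$. By Lemmas~\ref{lem:model}(iv) and \ref{lem:affine}, the geodesic $\alpha_w\cup\gamma|_{[0,s]}$ has at most $k$ interior conjugate points, counted with multiplicity, and $x_0$ accounts for all of them. Since $s<d(x_0,q)$ was arbitrary, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Theorem~A applies with $q=p$ and any $w\in-V$. Let $v_0,v_1\in V$ with $v_1\ne\pm v_0$, and take $w=-v_0$. The segment from $\Pi_w(v_0)$ to $\Pi_w(v_1)$ is the image of the shorter great circle arc from $v_0$ to $v_1$. By Lemma~\ref{lem:convex} this arc lies in $V$. Hence $V$ spans a closed convex cone.

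If $V$ contains no antipodal pair, this cone contains no line, and $V$ lies in an open hemisphere. Moreover $w\notin V$, so (A.1) gives $m>0$. This is (B.1).

If $\pm v\in V$, take $w=v$. In case (A.2), $v$ is isolated in $V$, so convexity forces $V=\{\pm v\}$. Then $m(v)=0$, and $m(-v)=0$ by symmetry. In case (A.3), $V$ is a round sphere containing $\pm v$, hence a great sphere. In both cases $V=-V$, and Theorem~A applied to each $w\in V$ yields the loops in (B.2).

For the last assertion, let $V'\subset T_pM$ be the set of initial velocities of the $\alpha_v$, and let $\tau:V'\to V$ be the natural homeomorphism. Since $V'$ is not contractible, it is a great $k$-sphere by what we have just proved, with $p$ and $x_0$ exchanged. We need $a\in V'$ with $\tau(-a)=-\tau(a)$. This is clear for $k=0$. If $k\ge1$ and there is no such $a$, then normalizing $\tau(a)+t\tau(-a)$, $0\le t\le1$, deforms $\tau$ to an even map. An even map factors through $\R P^k$ and has even degree, which contradicts $\deg\tau=\pm1$.
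\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~A, for every choice of $\gamma$ we have $w\in V$ if and only if $V$ is not contractible. This proves the equivalence. Let the metric be analytic, and suppose that $A$ contains a segment. The line through it corresponds to a circle in $S$, and the analytic map $v\mapsto\exp_{x_0}(-\ell v)$ equals $p$ on an arc of this circle. So it equals $p$ on the whole circle, and $A$ contains the whole line. Therefore the $w$-cell in (A.1) or (A.2) is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}]
Identify vectors with covectors at $x_0$ by the fundamental tensor in the direction $\gamma'(0)$. Then $w=\gamma'(0)$, $|w|=1$, and $S$ is a smooth strictly convex hypersurface with $T_wS=w^\perp$. Take a chart centered at $x_0$, with differential the identity there, in which $\gamma(t)=tw$. For small $r$, let $z(v)$ be the point at time $-r$ on the geodesic that reaches $x_0$ at time $0$ with Legendre transform $v$. Define $F$ and $G$ as before, with $d(P,\cdot)$ in place of $d(p,\cdot)$.

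The proof of Lemma~\ref{lem:model} applies unchanged, given the following known facts. A point lies in $C_P$ if and only if it is the end of two minimal geodesics from $P$ or is focal along one \cite{BP}. Consequently $d(P,\cdot)$ is smooth outside $P\cup C_P$. The index of a geodesic normal to $P$, with its final point fixed, is the number of interior focal points counted with multiplicity, and its nullity is the multiplicity of the final point \cite{Pe}. As noted after Lemma~\ref{lem:model}, the proof of Theorem~A uses nothing more.

Now let $M$ be reversible, and let $x_0$ be a local minimum point of $d(P,\cdot)$ in $C_P$. Let $q$ be any interior point of a minimal geodesic from $P$ to $x_0$. Then $d(x,q)\ge d(P,x)-d(P,q)$, with equality at $x_0$. So $x_0$ is a local minimum point of $d(P,\cdot)+d(\cdot,q)$, and Theorem~A is available for every $w\in-V$. Since $S=-S$, the proof of (B.1)--(B.2) carries over, with great spheres understood as linear sections of $S$.
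\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Let $P$ be the diagonal in $M\times M$. A minimal geodesic from $P$ to $(x,y)$ is obtained by following a minimal geodesic from $x$ to $y$ in both directions from its midpoint. So $d(P,(x,y))=d(x,y)/\sqrt2$ and $C_P=\{(x,y)\mid y\in C_x\}$. Thus $(p,x_0)$ is a nearest cut point of $P$, and its link consists of the vectors $(-\alpha'(0),\alpha'(\ell))/\sqrt2$, where $\alpha$ is minimal from $p$ to $x_0$.

By Theorem~\ref{thm:finsler}, the link spans a convex cone. The two components of any vector in this cone have equal length. Hence
$$|\alpha'(0)+\beta'(0)|=|\alpha'(\ell)+\beta'(\ell)|$$
for any two minimal geodesics $\alpha,\beta$, which is the equality of angles. In particular, two minimal geodesics that are opposite at $x_0$ form a closed geodesic. The analytic statement now follows from Theorem~\ref{thm:criterion} with $q=p$.
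\end{proof}

\section{Proof of the realization theorem}

The cells will be realized inside a Euclidean convex body whose boundary is a distance sphere about $p$. Prescribing a cut locus by attaching a disc is a classical device; compare \cite{We,GS}.

\begin{lemma}\label{lem:cap}
Let $h\ge0$ be a smooth function on $S^{n-1}$, and put
$$u(x)=\min_{v\in S^{n-1}}\bigl(h(v)+\ip vx\bigr).$$
There are a closed Riemannian manifold $M$, a point $p\in M$, a number $\ell>0$ and a domain $\Omega\subset M$ containing $C_p$ with the following properties. The domain $\Omega$ is a convex body in Euclidean $\R^n$ with $0$ in its interior, and $d(p,x)=\ell+u(x)$ on $\Omega$. The terminal velocities of the minimal geodesics from $p$ to $x\in\Omega$ are the vectors $v$ that attain $u(x)$.
\end{lemma}

\begin{proof}
For large $r$, the function $v\mapsto r+h(-v)$ is the support function of a convex body $\Omega$ with smooth, positively curved boundary. The distance from $x\in\Omega$ to the supporting hyperplane with inner normal $v$ is $r+h(v)+\ip vx$. So $\dist(x,\partial\Omega)=r+u(x)$, and the shortest segments from $\partial\Omega$ to $x$ are those whose direction attains $u(x)$.

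Identify $\partial\Omega$ and its outer parallel hypersurfaces with $S^{n-1}$ by the Gauss map. Attach to $\Omega$ a disc with center $p$ and metric $dt^2+g_t$, $0\le t\le1$, in polar coordinates. Here $g_t$ is a smooth family of metrics that equals $t^2g_{S^{n-1}}$ for $t\le\frac13$, and equals the metric of the parallel hypersurface at distance $1-t$ for $t\ge\frac23$. The resulting metric is smooth, the radial geodesics minimize in the disc, and $\partial\Omega$ is the unit distance sphere about $p$. The assertions follow with $\ell=1+r$.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $\mathcal K\subset\R^n$ be a closed convex cone containing no line. There is a convex function $\varphi\ge0$ on $\R^n$ with zero set $\mathcal K$ that is positively homogeneous of degree one, is smooth away from $0$, and vanishes to infinite order on $\mathcal K\setminus\{0\}$.
\end{lemma}

\begin{proof}
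The polar cone $\mathcal K^\circ=\{y\mid\ip ay\le0\text{ for all }a\in\mathcal K\}$ has nonempty interior. Let $\rho\ge0$ be a smooth function that is positive exactly at the interior points $y$ of $\mathcal K^\circ$ with $|y|<1$. Put
$$\varphi(a)=\int_{\R^n}\max\{\ip ay,0\}\,\rho(y)\,dy.$$
This function is convex and homogeneous, and its zero set is $\mathcal K^{\circ\circ}=\mathcal K$. For $T\in SO(n)$ we have $\varphi(Ta)=\int\max\{\ip ay,0\}\rho(Ty)\,dy$, which is smooth in $T$. So $\varphi$ is smooth away from $0$. If $a\in\mathcal K\setminus\{0\}$, then $\rho$ vanishes on the half-space $\ip ay\ge0$, so all derivatives in $T$ vanish at the identity.
\end{proof}

\begin{proof}[Proof of Theorem~C]
We begin with the spheres. Let $M=S^{k+1}\times\R^{n-k-1}$, where $S^{k+1}$ is the unit sphere, and let $p=(e,0)$. Then $C_p=\{-e\}\times\R^{n-k-1}$. The link of $x_0=(-e,z)$ is a round $k$-sphere of Euclidean radius $\pi/\ell$, where $\ell=|(\pi,z)|$. Every possible radius occurs, and $z=0$ gives (B.2). For $w\in V$ and $0<\lambda<1$, put $q=\exp_{x_0}(\lambda\ell w)\notin C_p$. Then
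$$F_{p;q}(-e,y)=|(\pi,y)|+|(\lambda\pi,(1+\lambda)z-y)|\ge(1+\lambda)\ell=F_{p;q}(x_0),$$
which gives (A.3).

We treat the remaining cases together. In case (B.1), put $o=0$, $V_0=V$ and $U=\emptyset$. In cases (A.1) and (A.2), put $o=w$ and $V_0=V\setminus\{w\}$, and let $U$ be an open round cap centered at $w$ whose closure misses $V_0$. The set $V_0-o$ spans a closed convex cone containing no line; let $\varphi$ be the function given by Lemma~\ref{lem:phi}. Choose a smooth function $h\ge0$ on $S^{n-1}$ with zero set $V$ such that
$$h(v)=\varphi(v-o)\quad\text{outside }U,$$
and, in case (A.2), $h(v)=1-\ip vw$ near $w$. Apply Lemma~\ref{lem:cap}, and let $x_0=0$.

The terminal velocities at $x_0$ form the set $V$. For $v\in V_0$ the Hessian of $h$ at $v$ vanishes, so $u(tv)<t$ for $t>0$. Thus $x_0\in C_p$.

We claim that if $u(x)$ is attained at two points $v_1\ne v_2$ outside $U$, then
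\begin{equation}\label{eq:claim}
u(x)\ge\ip ox.
\end{equation}
The function $\psi(a)=\varphi(a)+\ip ax$ is convex and homogeneous, and $\psi(v-o)\ge u(x)-\ip ox$ for $v\in S^{n-1}\setminus U$, with equality at $v_1$ and $v_2$. Suppose that $u(x)-\ip ox=-\lambda<0$. The midpoint $\xi$ of $v_1$ and $v_2$ satisfies $\psi(\xi-o)\le-\lambda$, and in particular $\xi\ne o$. There is $\mu>1$ with $v_3=o+\mu(\xi-o)\in S^{n-1}$. We have $v_3\notin U$, since the complement of a cap about $w$ projects to a ball in $H_w$. But $\psi(v_3-o)\le-\mu\lambda<-\lambda$, a contradiction. This proves the claim.

The points joined to $p$ by two or more minimal geodesics are dense in $C_p$ \cite{Bi}. So in case (B.1), \eqref{eq:claim} gives $u\ge0$ on $C_p$, and $x_0$ is a nearest cut point.

Consider cases (A.1) and (A.2), and let $x^\perp$ denote the component of $x$ orthogonal to $w$. For $x$ near $0$, the value $u(x)$ is attained only near $V$. So either it is attained only outside $U$, or it is attained at some $v$ with $h(v)=1-\ip vw\ge\frac12|v^\perp|^2$. In the latter case, for $|x|\le\frac12$,
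\begin{align*}
u(x)-\ip wx&=(1-\ip vw)(1-\ip wx)+\ip{v^\perp}{x^\perp}\\
&\ge\tfrac14|v^\perp|^2-|v^\perp||x^\perp|\ge-|x^\perp|^2.
\end{align*}
By \eqref{eq:claim} and density, there is a small $\delta\in(0,\frac14)$ such that $u(x)\ge\ip wx-|x^\perp|^2$ for all $x\in C_p$ with $|x|<\delta$. Let $q=sw$ with $0<s<\delta$. For such $x$,
$$d(x,q)=|x-sw|\ge s-\ip wx+\frac{|x^\perp|^2}{2(s+|x|)}\ge s-\ip wx+|x^\perp|^2,$$
and hence $F_{p;q}(x)\ge\ell+s=F_{p;q}(x_0)$.

The other cut points $y$ form a compact set that meets no minimal geodesic from $p$ to $x_0$. So $d(p,y)+d(y,x_0)\ge\ell+c$ for some $c>0$, and $x_0$ is a global minimum point of $F_{p;q}$ once $s<c/2$. Finally, $d(p,q)<\ell+s$ because $x_0$ is a cut point, and therefore $q\notin C_p$.
\end{proof}

We close by showing that the last assertion of Theorem~\ref{thm:inj} fails for smooth metrics.

\begin{example}\label{ex:lune}
Let $Z$ be a closed lune of angle $\beta\in(0,\pi)$ in the unit sphere $(S^2,g_0)$, with vertices $p$ and $x_0$. Its complement is a lune of angle greater than $\pi$, and so has first Dirichlet eigenvalue less than $2$. Exhaust the complement by smooth relatively compact domains $\Omega_i$ with the same property. The positive first eigenfunction of $\Omega_i$, extended by zero, satisfies $\Delta\phi+2\phi\ge0$ in the sense of distributions. Average it with a smooth weight over rotations close to the identity, and sum over $i$ with rapidly decreasing positive coefficients. This gives a smooth function $\phi\ge0$ with zero set $Z$ and $\Delta\phi+2\phi\ge0$.

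For small $\eps>0$, the curvature $\kappa=e^{-2\eps\phi}(1-\eps\Delta\phi)$ of $g=e^{2\eps\phi}g_0$ satisfies $\frac14<\kappa\le1$, with $\kappa<1$ outside $Z$. Klingenberg's estimate for positively curved spheres of even dimension \cite{Kl} gives $\injrad(g)\ge\pi$. Since $g\ge g_0$ with equality exactly on $Z$, the minimal geodesics from $p$ to $x_0$ are the meridians in $Z$. So $\injrad(g)=\pi=d(p,x_0)$, and the link of $x_0$ is an arc of length $\beta$.

There is no closed geodesic $c$ of length $2\pi$. Otherwise $c(\pi)$ would be a nearest cut point of $c(0)$ of type (B.2). If $k=0$, then $c$ has no conjugate point in $(0,2\pi)$, contrary to $\kappa>\frac14$. If $k=1$, then the minimal geodesics from $c(0)$ to $c(\pi)$ cover the surface and all have a conjugate point at distance $\pi$, so Sturm comparison forces $\kappa\equiv1$. Products with large flat tori give such examples in every dimension $n\ge2$.
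\end{example}

\end{document}
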